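\documentclass[11pt]{amsart}
\usepackage{amssymb, amsthm, amsfonts}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SYT}{\mathrm{SYT}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Mzero}[1]{M_{0,#1}}
\newcommand{\Mbar}[1]{\overline{M}_{0,#1}}
\newcommand{\rect}{\boxplus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Schubert problems on stable curves]{A short proof of Speyer's theorems on Schubert problems over stable rational curves}
\author{Claude}
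\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Speyer proved that intersections of Schubert varieties for osculating flags extend to flat Cohen-Macaulay families over $\Mbar{r}$. The first part of this paper derives this theorem, and the description of the fibers, from Hodge's straightening law and textbook commutative algebra. The point is that the family attached to one node has a straightening law of its own, on two copies of the lattice of partitions.

The second part treats zero-dimensional problems over $\RR$. Starting, as Speyer does, from the Mukhin-Tarasov-Varchenko theorem for smooth curves, we recover his covering of $\Mbar{r}(\RR)$ and its description by growth diagrams and dual equivalence classes. The monodromy is determined by the sign of one Pl\"ucker coordinate.
\end{abstract}

\maketitle

\section{Introduction and Summary of Results}

The Wronskian of a $d$-dimensional space of polynomials of degree less than $n$ has $N=d(n-d)$ zeros on $\PP^1$. Recovering the space from these zeros is a Schubert problem in $G=G(d,n)$, posed with respect to flags which osculate the rational normal curve. More generally, let $\Lambda$ be the set of partitions inside the rectangle $\rect=(n-d)^d$. Each $\lambda\in\Lambda$ and $z\in\PP^1$ give a Schubert variety $\Omega(\lambda,z)$ for the osculating flag at $z$. For $r\geq 3$ distinct points, the intersections $\bigcap_i\Omega(\lambda_i,z_i)$ form a family over $\Mzero{r}$, inside a bundle with fiber $G$.

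Speyer~\cite{Sp} extended these families to $\Mbar{r}$. We give a simpler proof of his results, which are the five theorems below. The first is the main one.

\begin{theorem}\label{thm family}
The bundle of Grassmannians over $\Mzero{r}$ extends to a projective family $\cG(d,n)$ over $\Mbar{r}$, and the varieties $\Omega(\lambda,z_i)$ extend to closed subfamilies $\cS_i(\lambda)$, with $\cS_i(\emptyset)=\cG(d,n)$, so that the following holds. For all $\lambda_1,\dots,\lambda_r\in\Lambda$, the scheme $\cS(\lambda_\bullet)=\bigcap_i\cS_i(\lambda_i)$ is Cohen-Macaulay and flat over $\Mbar{r}$, of relative dimension $N-\sum|\lambda_i|$. It is empty when this number is negative.
\end{theorem}

Since empty partitions are allowed, $\cG(d,n)$ and $\cS_i(\lambda)$ are themselves flat and Cohen-Macaulay.

Let $C$ be a stable curve with components $C_v$. Its \newword{special points} are its nodes and marked points. Write $\lambda^C$ for the complement of $\lambda$ in $\rect$, rotated to be a partition. A \newword{labeling} $\nu$ of $C$ attaches a partition $\nu(v,x)\in\Lambda$ to each special point $x$ of each $C_v$, so that $z_i$ receives $\lambda_i$ and the two sides of a node receive complementary partitions. Each $C_v\cong\PP^1$ has its own Grassmannian $G(C_v)$, and we form the scheme
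\[
\cT(C,\nu)=\prod_v\ \bigcap_{x}\Omega(\nu(v,x),x)\ \subseteq\ \prod_v G(C_v).
\]

\begin{theorem}\label{thm fibers}
The fiber of $\cS(\lambda_\bullet)$ over $C$ is covered by the closed subschemes $\cT(C,\nu)$, and its irreducible components are those of $\bigsqcup_\nu\cT(C,\nu)$. Near a point which lies in only one $\cT(C,\nu)$, the fiber equals $\cT(C,\nu)$ as a scheme.
\end{theorem}

\begin{theorem}\label{thm real}
Suppose that $\sum|\lambda_i|=N$. Then each fiber over $\Mbar{r}(\RR)$ consists of reduced real points, and $\cS(\lambda_\bullet)(\RR)\to\Mbar{r}(\RR)$ is a finite covering map.
\end{theorem}

The standard CW structure on $\Mbar{r}(\RR)$ lifts to this cover. After renumbering, any maximal face of $\Mbar{r}(\RR)$ is the face $\sigma$ on which the marked points have circular order $1,\dots,r$. The \newword{caterpillar} of an ordering $\pi(1),\dots,\pi(r)$ is the stable curve whose nodes cut off the sets $\{\pi(1),\dots,\pi(k)\}$ for $2\leq k\leq r-2$. The diagrams in the next two theorems are defined in Sections~\ref{sec growth} and~\ref{sec dual}.

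\begin{theorem}\label{thm boxes}
Suppose that $r=N$ and every $\lambda_i$ is a single box. The points above a caterpillar correspond bijectively to standard tableaux of shape $\rect$, and the maximal faces above $\sigma$ to cylindrical growth diagrams. The tableaux at the caterpillar vertices of a face are the restrictions of its diagram to paths.
\end{theorem}

For general $\lambda_i$, cut a standard tableau of shape $\rect$ into blocks of consecutive entries, of sizes $|\lambda_{\pi(1)}|,\dots,|\lambda_{\pi(r)}|$.

\begin{theorem}\label{thm general}
Suppose that $\sum|\lambda_i|=N$. The points above the caterpillar of $\pi$ correspond bijectively to standard tableaux of shape $\rect$ whose $k$th block rectifies to shape $\lambda_{\pi(k)}$ for all $k$, taken up to dual equivalence of each block. The maximal faces above $\sigma$ correspond bijectively to dual equivalence cylindrical growth diagrams of shape $(\lambda_1,\dots,\lambda_r)$. The caterpillar vertices of a face are again the restrictions of its diagram to paths.
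\end{theorem}

The proof of Theorem~\ref{thm family} in~\cite{Sp} rests on Brion's Cohen-Macaulay degeneration of the diagonal~\cite{Br}, which comes from the work of Brion and Polo on the wonderful compactification~\cite{BP}. We replace this input by one identity, equation~\eqref{eq mixed}, which is Hodge's straightening relation with powers of a parameter inserted. The short induction which shows that Schubert varieties are Cohen-Macaulay then applies to the degeneration as well. The identity also gives equations for the special fiber, and hence the scheme structure in Theorem~\ref{thm fibers}.

Next, \cite{Sp} imposes a condition for each quadruple of marked points, and removes the redundant ones by comparing each dual tree with its trivalent refinements. We define the families as closures and work near one curve, with one condition for each node, so no such comparison is needed. The dimension count which finishes the proof is Speyer's. The families obtained are exactly his (Remark~\ref{rem same}).

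In the real case, a sign argument replaces the explicit solution of the four-point problem by a conic. We then identify dual equivalence classes with solutions of three-point problems. This removes the wall crossings in a larger moduli space, and the count by the Littlewood-Richardson rule, which \cite{Sp} uses for Theorem~\ref{thm general}. The one deep result which we quote is the case of Theorem~\ref{thm real} for smooth curves~\cite{MTV}. It is equally an input in~\cite{Sp}, and it plays no part in Theorems~\ref{thm family} and~\ref{thm fibers}.

Several of our tools come from earlier work. Lemma~\ref{lem ASL} is due to De Concini, Eisenbud and Procesi~\cite{DEP}, and doubling a poset is a familiar device for Rees algebras~\cite[Chapter~9]{BV}. Brion and Lakshmibai~\cite{BL} derive standard monomial theory from the degeneration of the diagonal, and remark that a standard monomial basis conversely yields the degeneration. Their remark is the closest precedent for Proposition~\ref{prop node}. Levinson~\cite{Le} presents $\cG(d,n)$ as a closure and notes that its fibers consist of limit linear series. Spaces of limit linear series of the expected dimension, in any genus, are shown to be flat and Cohen-Macaulay in \cite{HO, MO, LO}, by means of linked Grassmannians and linked determinantal loci. The geometric interpretation of jeu de taquin and dual equivalence through real roots of the Wronskian is due to Purbhoo~\cite{Pu}, whose sliding rule is the analogue of Lemma~\ref{lem sign}. The principle that a cover compatible with gluing is governed by its three- and four-point cases is developed in~\cite{HKRW}.

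\section{Notation and background}\label{sec notation}

We identify $\CC^n$ with the polynomials in $x$ of degree less than $n$. The osculating flag at $z$ is then the filtration by order of vanishing at $z$, where $f$ vanishes to order $n-1-\deg f$ at $\infty$. The \newword{exponents} of $\alpha\in\Lambda$ are the numbers $\alpha_j+d-j$. The orders of vanishing at $z$ of the nonzero elements of $V\in G$ are the exponents of a partition $\rho(V,z)$, the \newword{ramification} of $V$ at $z$. The Schubert variety
\[
\Omega(\lambda,z)=\{V:\rho(V,z)\supseteq\lambda\}
\]
has codimension $|\lambda|$. Change of variable gives an action of $\PGL_2$ on $G$ with $\rho(gV,gz)=\rho(V,z)$. We write $\square$ for the partition $(1)$.

Let $p_\alpha$ be the Pl\"ucker coordinate indexed by the exponents of $\alpha$. Row reduction shows that
\begin{equation}\label{eq support}
\min\{\alpha:p_\alpha(V)\neq0\}=\rho(V,0),\qquad
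\max\{\alpha:p_\alpha(V)\neq0\}=\rho(V,\infty)^C,
\end{equation}
these being least and greatest elements for inclusion.

\subsection{Straightening laws}

Let $L$ be a finite distributive lattice, and let $A$ be a graded algebra over a ring $K$, generated by elements $\xi_a$ of degree one, for $a\in L$. A monomial is \newword{standard} if its indices form a chain. We say that $A$ has a \newword{straightening law} on $L$ if
\begin{enumerate}
\item[(S1)] the standard monomials are linearly independent over $K$, and
\item[(S2)] for incomparable $a$ and $b$, the product $\xi_a\xi_b$ is a $K$-linear combination, possibly zero, of products $\xi_c\xi_e$ with $c\leq e$, $c<a$ and $c<b$.
\end{enumerate}

\begin{theorem}[Hodge {\cite{Ho}}; see {\cite[Chapters 4 and 5]{BV}}]\label{thm Hodge}
The Pl\"ucker coordinates give the homogeneous coordinate ring $R$ of $G$ a straightening law on $\Lambda$. The ideal of $\Omega(\lambda,0)$ is generated by the $p_\alpha$ with $\alpha\not\supseteq\lambda$, and that of $\Omega(\lambda^C,\infty)$ by the $p_\alpha$ with $\alpha\not\subseteq\lambda$.
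\end{theorem}

The remaining lemmas of this section are known. We include their proofs so that the whole argument is visible.

\begin{lemma}[\cite{DEP}]\label{lem ASL}
If $A$ has a straightening law on $L$, then the standard monomials form a basis, and the relations \textup{(S2)} generate all relations. If $K=\CC$, then $A/(\xi_b:b\not\geq a)$ is Cohen-Macaulay for every $a\in L$. In particular, so is $A$.
\end{lemma}

\begin{proof}
List $L$ in an order refining the given one. Rewriting a monomial by (S2) raises its exponent vector lexicographically, so rewriting terminates. This proves the first sentence.

For $S\subseteq L$, let $\langle S\rangle$ be the set of elements lying weakly above some element of $S$, and put $A_S=A/(\xi_b:b\notin\langle S\rangle)$. Rewriting preserves the property of having an index outside $\langle S\rangle$. Hence the standard monomials with all indices in $\langle S\rangle$ form a basis of $A_S$.

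Suppose that $S$ is a single element, or a nonempty set of elements which cover a common element. Let $h$ be the number of elements in a maximal chain from a member of $S$ to the top of $L$. We show that $A_S$ is Cohen-Macaulay of dimension $h$, by induction on $h$ and then on $|S|$.

If $S=\{a\}$, the basis shows that $\xi_a$ is a nonzerodivisor on $A_S$. The quotient is $A_{S'}$, where $S'$ is the set of covers of $a$. It is Cohen-Macaulay of dimension $h-1$, being $\CC$ when $h=1$. This settles the case $|S|=1$. Otherwise write $S=S'\sqcup\{a\}$ and put $S''=\{a\vee b:b\in S'\}$. By distributivity, the elements of $S''$ cover $a$. The bases give an exact sequence
\[
0\to A_S\to A_{S'}\oplus A_{\{a\}}\to A_{S''}\to0.
\]
The middle term has depth and dimension $h$, and the right term has depth $h-1$. So $A_S$ has depth and dimension $h$.
\end{proof}

Taking $A=R$, we see that Schubert varieties are Cohen-Macaulay.

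\subsection{Intersections}

Expanding the Wronskian multilinearly gives
\begin{equation}\label{eq Wr}
\Wr(V)=\sum_{\alpha\in\Lambda}\Delta_\alpha\,p_\alpha(V)\,x^{|\alpha|},
\end{equation}
where $\Delta_\alpha>0$ is the Vandermonde determinant of the exponents of $\alpha$. By~\eqref{eq support} and translation, $\Wr(V)$ is nonzero and, as a form of degree $N$, vanishes to order exactly $|\rho(V,z)|$ at each $z\in\PP^1$.

\begin{lemma}[\cite{EH}]\label{lem EH}
For distinct points $z_i$, every component of $\bigcap\Omega(\lambda_i,z_i)$ has dimension $N-\sum|\lambda_i|$.
\end{lemma}

\begin{proof}
The map $\Wr:G\to\PP^N$ is a linear projection without base points, so it is finite. It sends the intersection into the linear space of forms vanishing to order at least $|\lambda_i|$ at each $z_i$. This gives the upper bound. The lower bound holds because $G$ is smooth.
\end{proof}

\begin{lemma}\label{lem intersect}
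Let $U$ and $H$ be smooth irreducible varieties. Let $Y_1,\dots,Y_k$ be closed Cohen-Macaulay subschemes of $Z=U\times H$, of pure codimensions adding up to $c$. If all fibers of $Y=\bigcap Y_j\to U$ have dimension at most $\dim H-c$, then $Y$ is Cohen-Macaulay and flat over $U$, of relative dimension $\dim H-c$.
\end{lemma}

\begin{proof}
The product $\prod Y_j$ is Cohen-Macaulay of dimension $k\dim Z-c$. Its intersection with the diagonal of $Z^k$ is $Y$, and is locally given by $(k-1)\dim Z$ equations. Since $\dim Y\leq\dim Z-c$, these form a regular sequence. So $Y$ is Cohen-Macaulay of pure dimension $\dim Z-c$, and its fibers have pure dimension $\dim Y-\dim U$. Such a map to a smooth variety is flat~\cite[Theorem~23.1]{Ma}.
\end{proof}

\section{The families $\cG(d,n)$ and $\cS(\lambda_\bullet)$}\label{sec families}

\subsection{One node}

For $t\neq0$, the map $x\mapsto x/t$ sends $V\in G$ to $V^t=\{f(tx):f\in V\}$, whose Pl\"ucker coordinates are $t^{|\alpha|}p_\alpha(V)$. Let $\cX\subseteq\CC\times G\times G$ be the closure of the set of triples $(t,V,V^t)$.

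\begin{prop}\label{prop node}
The map $\cX\to\CC$ is flat, with Cohen-Macaulay fibers of pure dimension $N$. The fiber $\cX_0$ is the subscheme of pairs $(V,W)\in G\times G$ defined by
\begin{equation}\label{eq special}
p_\mu(W)\,p_\nu(V)=0\qquad\text{for all }\mu\not\subseteq\nu.
\end{equation}
\end{prop}

\begin{proof}
Since $\cX$ is integral and dominates $\CC$, it is flat with fibers of pure dimension $N$. The fibers over $t\neq0$ are copies of $G$. The bihomogeneous coordinate ring of $\cX$ is the $\CC[t]$-subalgebra $A$ of $R[t,s_0,s_1]$ generated by
\[
Q_\alpha=s_0\,t^{|\alpha|}p_\alpha\qquad\text{and}\qquad P_\alpha=s_1\,p_\alpha.
\]
Index $Q_\alpha$ by $(\alpha,0)$ and $P_\alpha$ by $(\alpha,1)$. We claim that this is a straightening law on the distributive lattice $\Lambda\times\{0<1\}$.

The standard monomials are $Q_{\alpha_1}\cdots Q_{\alpha_k}P_{\alpha_{k+1}}\cdots P_{\alpha_l}$ with $\alpha_1\subseteq\cdots\subseteq\alpha_l$. Up to a power of $t$, this monomial is $s_0^ks_1^{l-k}p_{\alpha_1}\cdots p_{\alpha_l}$. So (S1) follows from Theorem~\ref{thm Hodge}.

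For (S2), let $p_\mu p_\nu=\sum c_{\alpha\beta}\,p_\alpha p_\beta$ be the expansion in standard monomials, with $\alpha\subseteq\beta$. It has a single term if $\mu$ and $\nu$ are comparable. Every term has $\alpha\subseteq\mu\cap\nu$. Every term also has $|\alpha|+|\beta|=|\mu|+|\nu|$, because the action $V\mapsto V^t$ grades $R$. Thus the same expansion holds for $P_\mu P_\nu$ and for $Q_\mu Q_\nu$. The other nonstandard products are $Q_\mu P_\nu$ with $\mu\not\subseteq\nu$, and
\begin{equation}\label{eq mixed}
Q_\mu P_\nu=\sum c_{\alpha\beta}\;t^{|\mu|-|\alpha|}\,Q_\alpha P_\beta .
\end{equation}
Here $\alpha\subseteq\mu\cap\nu\subsetneq\mu$. This proves the claim, and shows that every exponent of $t$ in~\eqref{eq mixed} is positive.

By Lemma~\ref{lem ASL}, $A$ is free over $\CC[t]$ on the standard monomials, so $A/tA$ has a straightening law over $\CC$. By the same lemma, $A/tA$ is Cohen-Macaulay, and it is defined by two sets of Pl\"ucker relations together with~\eqref{eq special}. An open subset of its spectrum is a $(\CC^*)^2$-bundle over $\cX_0$, so $\cX_0$ is Cohen-Macaulay.
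\end{proof}

By~\eqref{eq support}, the points of $\cX_0$ are the pairs with $\rho(W,\infty)^C\subseteq\rho(V,0)$. So, as a set,
\begin{equation}\label{eq union}
\cX_0=\bigcup_{\nu\in\Lambda}\Omega(\nu,0)\times\Omega(\nu^C,\infty).
\end{equation}
If $(V,W)$ lies only in the term indexed by $\nu$, then $\rho(W,\infty)^C=\nu=\rho(V,0)$, so $p_\nu(V)$ and $p_\nu(W)$ are nonzero. After inverting them, the equations~\eqref{eq special} generate the ideal of that term, by Theorem~\ref{thm Hodge}. Hence \emph{near a point lying in only one term of~\eqref{eq union}, the scheme $\cX_0$ equals that term.}

\subsection{The construction}

Let $T=(a,b,c)$ be an ordered triple of distinct elements of $\{1,\dots,r\}$. A stable curve $C$ has a unique component $C_T$ onto which $z_a$, $z_b$, $z_c$ retract to three distinct points. Let $x_T:C\to\PP^1$ be this retraction, in the coordinate which puts these points at $0$, $\infty$, $1$. The cross ratios $x_T(z_i)$ are morphisms $\Mbar{r}\to\PP^1$. On the open set where $C_T=C_{T'}$, the map $x_T$ separates the three points indexed by $T'$. There $x_{T'}=g_{T'T}\circ x_T$ for a morphism $g_{T'T}$ to $\PGL_2$.

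Let $\cS^\circ(\lambda_\bullet)\subseteq\Mzero{r}\times\prod_TG$ be the subscheme given by the conditions
\[
V_{T'}=g_{T'T}V_T,\qquad V_T\in\Omega(\lambda_i,x_T(z_i)),
\]
for all $T$, $T'$ and $i$. This is the original family, written in all of the coordinates $x_T$ at once. We define $\cS(\lambda_\bullet)$ to be its scheme-theoretic closure in $\Mbar{r}\times\prod_TG$. We define $\cG(d,n)$ by taking all partitions empty, and $\cS_i(\lambda)$ by taking $\lambda_i=\lambda$ and the others empty. The equality $\cS(\lambda_\bullet)=\bigcap\cS_i(\lambda_i)$ is now part of what must be proved.

\begin{proof}[Proof of Theorem~\ref{thm family}]
Fix a stable curve $C$ with $m$ components, and let $U$ be a small open neighborhood of $C$ in $\Mbar{r}$. Let $Z\subseteq U\times\prod_TG$ be defined by the equations $V_{T'}=g_{T'T}V_T$ for those pairs of triples which select the same component of $C$. Choosing one triple for each component, in any way, identifies $Z$ with $U\times G^m$. The fiber of $Z$ over $C$ is $\prod_vG(C_v)$. We impose one condition on $Z$ for each special point of $C$.

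For a marked point $z_i$, choose $T=(i,b,c)$ with $z_i\in C_T$. Let $Y_i\subseteq Z$ be given by $V_T\in\Omega(\lambda_i,0)$. It is Cohen-Macaulay of codimension $|\lambda_i|$.

For a node $e$ joining $C_v$ to $C_w$, use stability to choose $z_b$, $z_c$ retracting to distinct points of $C_v\setminus e$, and $z_a$, $z_{c'}$ retracting to distinct points of $C_w\setminus e$. Put $T=(a,b,c)$ and $T'=(a,b,c')$. Then $C_T=C_v$ and $C_{T'}=C_w$, and the node lies at $x_T=0$ and $x_{T'}=\infty$. On smooth curves we have $x_{T'}=x_T/t$, where $t=x_T(z_{c'})$ is a regular function on $U$ vanishing at $C$. Let $Y_e\subseteq Z$ be given by $(t,V_T,V_{T'})\in\cX$. This is the product of $G^{m-2}$ with a base change of $\cX$. So it is flat over $U$ with Cohen-Macaulay fibers, and is therefore Cohen-Macaulay, of pure codimension $N$ in $Z$.

Put $Y=\bigcap_eY_e\cap\bigcap_iY_i$. By~\eqref{eq union}, the fiber of $Y$ over $C$ is the set $\bigcup_\nu\cT(C,\nu)$. There are $m-1$ nodes, so Lemma~\ref{lem EH} shows that every component of every $\cT(C,\nu)$ has dimension
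\begin{equation}\label{eq dim}
mN-\sum_{v,x}|\nu(v,x)|=mN-(m-1)N-\sum|\lambda_i|=N-\sum|\lambda_i|.
\end{equation}
As $Y\to U$ is proper, we may shrink $U$ so that no fiber has larger dimension. By Lemma~\ref{lem intersect}, $Y$ is Cohen-Macaulay and flat over $U$ of this relative dimension. It is empty if \eqref{eq dim} is negative.

Over $U\cap\Mzero{r}$, the condition $Y_e$ says that $V_{T'}=g_{T'T}V_T$. Since $C$ is connected, $Y$ agrees there with $\cS^\circ(\lambda_\bullet)$. By flatness, a local equation of the boundary of $\Mbar{r}$ is a nonzerodivisor on $Y$. So $Y$ is the closure of its part over $\Mzero{r}$, that is, $Y=\cS(\lambda_\bullet)|_U$.

Applying this with empty partitions, we find that $\cG(d,n)|_U=\bigcap_eY_e$ and $\cS_i(\lambda_i)|_U=Y_i\cap\bigcap_eY_e$. Hence $\cS(\lambda_\bullet)=\bigcap\cS_i(\lambda_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm fibers}]
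We have seen that the $\cT(C,\nu)$ cover the fiber and have the same pure dimension. For $\nu\neq\nu'$, the set $\cT(C,\nu)\cap\cT(C,\nu')$ is the product of the same form built from the partitions $\nu(v,x)\cup\nu'(v,x)$. Their total size is strictly larger, so by Lemma~\ref{lem EH} this set has smaller dimension. This proves the claim about components.

The labelings $\nu$ for which a given point lies in $\cT(C,\nu)$ are chosen independently at each node. If there is only one, then at each node the point lies in only one term of~\eqref{eq union}. The last claim now follows from the observation after~\eqref{eq union}.
\end{proof}

\begin{remark}\label{rem same}
These are the families of~\cite{Sp}. There the factors are indexed by unordered triples, which makes no difference, since $g_{T'T}$ is constant when $T'$ reorders $T$. The families are defined by imposing the closure of the condition $V_{T'}=g_{T'T}V_T$ whenever $T$ and $T'$ differ in one index, and the $i$th Schubert condition on $V_T$ whenever $i\in T$. These closed conditions hold on $\cS^\circ(\lambda_\bullet)$, and hence on its closure. Conversely, they include the conditions $Y_e$ and $Y_i$. They also imply the equations of $Z$, because two triples selecting the same component are linked, through such triples, by changing one index at a time.
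\end{remark}

\subsection{Real fibers}

\begin{theorem}[\cite{MTV}]\label{thm MTV}
If the $z_i\in\RR\PP^1$ are distinct and $\sum|\lambda_i|=N$, then the scheme $\bigcap\Omega(\lambda_i,z_i)$ is reduced and all of its points are real.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm real}]
The $\cT(C,\nu)$ are now finite and share no components, so they are disjoint. By Theorem~\ref{thm fibers}, the fiber is $\bigsqcup_\nu\cT(C,\nu)$ as a scheme. In a nonempty term, each factor is finite, so $\sum_x|\nu(v,x)|=N$ for each $v$ by Lemma~\ref{lem EH}. If $C$ is real, its special points are real in the coordinates $x_T$, and Theorem~\ref{thm MTV} applies to each factor. So the fiber is reduced and real. The map $\cS(\lambda_\bullet)\to\Mbar{r}$ is finite, flat and defined over $\RR$. It is therefore \'etale above real points, and on real points it is a proper local homeomorphism.
\end{proof}

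From now on all curves are real and the sizes of the partitions at the marked points add up to $N$. We call a point of the fiber over $C$ a \newword{solution} on $C$. A Wronskian has only $N$ zeros. So a solution is a choice of $V_v\in G(C_v)$ for every $v$, with ramification exactly $\lambda_i$ at $z_i$, with complementary ramification on the two sides of each node, and with no other ramification. Its coordinate $V_T$ is the space on $C_T$, written in terms of $x_T$.

Thus solutions can be cut and glued at nodes. If a node cuts off a set $B$ of marked points, the \newword{label} of $B$ is the ramification on the side of the node away from $B$. Counting zeros of Wronskians shows that it has size $\sum_{i\in B}|\lambda_i|$.

\section{Monodromy along an edge}\label{sec monodromy}

We first study three and four marked points. An \newword{arrow} $\mu\to\nu$ of \newword{type} $\lambda$, where $|\nu|=|\mu|+|\lambda|$, is a space $V$ with ramification $\mu$, $\lambda$, $\nu^C$ at $0$, $1$, $\infty$. By~\eqref{eq support}, it has $p_\alpha(V)=0$ unless $\mu\subseteq\alpha\subseteq\nu$. In particular, $\mu\subseteq\nu$.

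\begin{lemma}\label{lem arrows}
Let $\mu\subseteq\nu$. If $\mu=\emptyset$, or $\nu=\rect$, or $|\nu/\mu|\leq1$, there is exactly one arrow $\mu\to\nu$. Its type is $\nu$ in the first case and $\mu^C$ in the second.
\end{lemma}

\begin{proof}
If one of the three partitions is empty, move the other two to $0$ and $\infty$. The least and greatest elements in~\eqref{eq support} then have the same size. So these two partitions are complementary, and $V$ is the corresponding span of monomials. If $|\nu/\mu|=1$, the spaces on which all coordinates except $p_\mu$ and $p_\nu$ vanish form a line in $G$. By~\eqref{eq Wr}, the condition at $1$ selects the point
\begin{equation}\label{eq box}
p_\nu/p_\mu=-\Delta_\mu/\Delta_\nu<0
\end{equation}
of this line.
\end{proof}

A chain of two arrows $\mu\to\kappa\to\nu$, of types $\lambda$ and $\lambda'$, is a solution on a four-pointed curve with one node. Consider the edge of the circle $\Mbar{4}(\RR)$ on which the points carrying $\mu$, $\lambda$, $\nu^C$, $\lambda'$ occur in this circular order. Our curve is one of its ends. Lifting the edge to the cover, we arrive at a chain $\mu\to\kappa'\to\nu$ of types $\lambda'$ and $\lambda$. We call this the \newword{exchange} of the original chain. Exchange is an involution.

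\begin{lemma}\label{lem empty}
If one of the four points carries $\emptyset$, then exchange preserves the solution of the three-point problem given by the other three.
\end{lemma}

\begin{proof}
Let $T$ consist of the other three points. Along the edge, $V_T$ moves continuously in the finite set of solutions of that problem.
\end{proof}

When both types are $\square$, the arrows are determined by the partitions. If the two boxes of $\nu/\mu$ are adjacent, there is one partition strictly between $\mu$ and $\nu$, and otherwise there are two. The \newword{growth rule} requires that $\kappa'\neq\kappa$ whenever there are two.

\begin{lemma}\label{lem sign}
The exchange of two arrows of type $\square$ obeys the growth rule.
\end{lemma}

\begin{proof}
Suppose there are two intermediate partitions $\alpha$ and $\beta$. Over the open edge, put $\mu$ at $0$, put $\nu^C$ at $\infty$, and put the first and second boxes at $z_+>0$ and $z_-<0$. This fixes $x$ up to a positive factor, which does not affect the signs below.

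By~\eqref{eq support}, only $p_\mu$, $p_\alpha$, $p_\beta$, $p_\nu$ can be nonzero on our solution, and $p_\mu p_\nu\neq0$. So its reduced echelon basis consists of monomials and two binomials $x^i+ax^{i+1}$ and $x^j+bx^{j+1}$, where $a=p_\alpha/p_\mu$, $b=p_\beta/p_\mu$ and $ab=p_\nu/p_\mu\neq0$. The real numbers $a$ and $b$ therefore have constant signs along the open edge.

Near one end, take $z_+=1$ and let $z_-\to-\infty$. The solution tends to the arrow $\mu\to\kappa$, so $p_\kappa/p_\mu<0$ by~\eqref{eq box}. Near the other end, take $z_-=-1$ and let $z_+\to\infty$. The solution tends to the arrow $\mu\to\kappa'$ with $x$ replaced by $-x$, so $p_{\kappa'}/p_\mu>0$. Hence $\kappa\neq\kappa'$.
\end{proof}

\section{Real structure of $\Mbar{r}$ and of its cover}\label{sec real}

We recall the following from~\cite{De}. The space $\Mbar{r}(\RR)$ is a regular CW complex. Its closed maximal faces are associahedra, one for each circular order of the marked points up to reflection. A face of the associahedron $\sigma$ is obtained by requiring nodes which cut off certain noncrossing cyclic intervals. Cutting at these nodes identifies that face with a product $\sigma_1\times\cdots\times\sigma_k$ of maximal faces of smaller moduli spaces, for the inherited circular orders.

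A \newword{sheet} over $\sigma$ is a continuous section of the cover over $\sigma$. As $\sigma$ is a closed ball, each solution on a curve in $\sigma$ lies on exactly one sheet. The sheets are the maximal faces above $\sigma$.

\begin{lemma}\label{lem product}
The restriction of a sheet to a face $\sigma_1\times\cdots\times\sigma_k$ is obtained by gluing sheets over the $\sigma_j$. In particular, the labels at the nodes defining the face are constant on it, and so is the solution on any three-pointed piece.
\end{lemma}

\begin{proof}
Cut the solution at one point of the face into $k$ pieces, and extend the $j$th piece to a sheet over $\sigma_j$. Gluing these sheets gives a section over the face. It is continuous, since each of its coordinates $V_T$ is a fixed coordinate of one of the pieces. It agrees with the given sheet at one point, and hence on the whole face.
\end{proof}

\section{Cylindrical growth diagrams}\label{sec growth}

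Let $\II=\{(i,j)\in\ZZ^2:i\leq j\leq i+r\}$. The point $(i,j)$ stands for the cyclic interval $[i,j)=\{i,\dots,j-1\}$, with indices modulo $r$. A \newword{step} goes from $(i,j)$ to $(i,j+1)$ or to $(i-1,j)$, and so adds one marked point to the interval. A \newword{path} is a sequence of $r$ consecutive steps in $\II$.

A path lists the marked points in some order $\pi$. The caterpillar of $\pi$ is a vertex of $\sigma$, and every caterpillar vertex of $\sigma$ arises in this way. A solution on this caterpillar is a chain of $r-2$ arrows from $\lambda_{\pi(1)}$ to $\lambda_{\pi(r)}^C$. Using Lemma~\ref{lem arrows} to add an arrow at each end, we regard it as \emph{a chain of arrows from $\emptyset$ to $\rect$ of types $\lambda_{\pi(1)},\dots,\lambda_{\pi(r)}$.}

An \newword{arrow diagram} places a partition $\gamma_{ij}$ at each point of $\II$ and an arrow along each step. We require that $\gamma_{ii}=\emptyset$, that $\gamma_{i(i+r)}=\rect$, and that the two routes around each unit square are exchanges of each other. The \newword{shape} of the diagram is $(\gamma_{12},\gamma_{23},\dots,\gamma_{r(r+1)})$.

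\begin{prop}\label{prop diagrams}
The sheets over $\sigma$ are in bijection with the arrow diagrams of shape $(\lambda_1,\dots,\lambda_r)$. The value of a sheet at the caterpillar of a path is the restriction of its diagram to that path.
\end{prop}

\begin{proof}
Fix a sheet. For $1\leq j-i\leq r-2$, consider the face of $\sigma$ with a three-pointed piece whose branches hold $[i,j)$, $\{j\}$ and the remaining points. By Lemma~\ref{lem product}, the sheet puts a constant arrow of type $\lambda_j$ on this piece. We assign it to the step from $(i,j)$ to $(i,j+1)$. The step to $(i-1,j)$ is treated in the same way, with $\{i-1\}$ in place of $\{j\}$. The arrows meeting at $(i,j)$ have a common end $\gamma_{ij}$. Indeed, for $2\leq j-i\leq r-2$ this end is the label of $[i,j)$, which is constant on the facet where $[i,j)$ is cut off. For $j-i=1$ it is $\lambda_i$, and for $j-i=r-1$ it is $\lambda_j^C$. The first and last steps of paths receive the arrows of Lemma~\ref{lem arrows}. The second assertion of the proposition then holds by construction.

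Consider the square from $(i,j)$ to $(i-1,j+1)$. If $1\leq j-i\leq r-3$, take the face of $\sigma$ with a four-pointed piece whose branches hold $[i,j)$, $\{j\}$, the remaining points, and $\{i-1\}$. Lemma~\ref{lem product} gives a sheet over the corresponding edge of $\Mbar{4}(\RR)$, and its ends are the two routes around the square. If $j-i$ is $0$ or $r-2$, one arrow on each route is forced, and the other two come from the same three-pointed piece. Then Lemma~\ref{lem empty} applies. So we have an arrow diagram.

Any arrow diagram is determined by its restriction to one path. Indeed, we can move the path across a square by exchange, and we can alter its first or last step by Lemma~\ref{lem arrows}. These moves connect all paths. Moreover, opposite sides of a square have the same type. So in a diagram of shape $(\lambda_1,\dots,\lambda_r)$, the straight path from $(1,1)$ to $(1,r+1)$ carries arrows of types $\lambda_1,\dots,\lambda_r$. We obtain maps
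\[
\{\text{sheets}\}\longrightarrow\{\text{diagrams}\}\longrightarrow\{\text{solutions on the caterpillar of }1,\dots,r\}.
\]
The second is injective and the composite is bijective, so both are bijective.
\end{proof}

A \newword{cylindrical growth diagram}, for $r=N$, is a map $\gamma:\II\to\Lambda$ with $\gamma_{ii}=\emptyset$ which gains one box at every step and obeys the growth rule on every unit square. We view a standard tableau as a chain of partitions growing by one box at a time.

\begin{proof}[Proof of Theorem~\ref{thm boxes}]
By Lemma~\ref{lem arrows}, chains of arrows of type $\square$ are standard tableaux. By Lemma~\ref{lem sign}, arrow diagrams of shape $(\square,\dots,\square)$ are cylindrical growth diagrams. Now apply Proposition~\ref{prop diagrams}.
\end{proof}

\begin{remark}
Proposition~\ref{prop diagrams} also tells us how the maximal faces are glued. Cross the wall of $\sigma$ on which $[p,q)$ is cut off, so that the order of $[p,q)$ is reversed. Choose a path through $(p,q)$; its caterpillar lies on the wall. For the new circular order, the same caterpillar comes from the path whose part before $(p,q)$ has been reflected by $(i,j)\mapsto(p+q-j,\,p+q-i)$. The new diagram is the unique one which carries the old chain of arrows along this new path.
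\end{remark}

\section{Dual equivalence}\label{sec dual}

It remains to give arrows of arbitrary type a combinatorial meaning. Write $\SYT(\nu/\mu)$ for the standard tableaux of shape $\nu/\mu$. Place $\delta\in\SYT(\kappa/\mu)$ and $\epsilon\in\SYT(\nu/\kappa)$ along two consecutive sides of a rectangular grid, and fill in the grid by the growth rule. The other two sides carry a pair $(\epsilon',\delta')$, the \newword{shuffle} of $(\delta,\epsilon)$. Shuffling is an involution. Shuffling a tableau with a single box, on either side, is a jeu de taquin slide \cite[Proposition~A1.2.7]{St}.

Two tableaux of the same shape are \newword{dual equivalent} if they continue to have the same shape under every sequence of slides. We need one result about this relation: any two standard tableaux of the same straight shape are dual equivalent~\cite[Corollary~2.5]{Ha}.

We attach an arrow $y(\delta):\mu\to\nu$ to each $\delta\in\SYT(\nu/\mu)$. Let $k=|\nu/\mu|$. If $k\leq1$, there is only one choice. For $k\geq1$, the tableau $\delta$ is a solution on the caterpillar whose points carry $\mu,\square,\dots,\square,\nu^C$. It extends to a sheet $\tau_\delta$ over the face with this circular order. For $k\geq2$, restrict $\tau_\delta$ to the facet on which one node cuts off all $k$ boxes, and let $y(\delta)$ be the arrow on the three-pointed piece which remains.

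\begin{lemma}\label{lem shuffle}
If $(\delta,\epsilon)$ shuffles to $(\epsilon',\delta')$, then the exchange of $(y(\delta),y(\epsilon))$ is $(y(\epsilon'),y(\delta'))$.
\end{lemma}

\begin{proof}
Let $\delta\in\SYT(\kappa/\mu)$ and $\epsilon\in\SYT(\nu/\kappa)$ have $k$ and $l$ boxes. If $k$ or $l$ is zero, this is Lemma~\ref{lem empty}. Otherwise, take marked points in the circular order
\[
0,\ a_1,\dots,a_k,\ \infty,\ b_l,\dots,b_1,
\]
with $\mu$ at $0$, with $\nu^C$ at $\infty$, and with $\square$ elsewhere. Let $\tau$ be the sheet whose value on the caterpillar $0,a_1,\dots,a_k,b_1,\dots,b_l,\infty$ is $(\delta,\epsilon)$. The cyclic intervals $\{b_j,\dots,b_1,0,a_1,\dots,a_i\}$ form a rectangular grid in its diagram. By Lemma~\ref{lem sign}, this grid obeys the growth rule. So the value of $\tau$ on the caterpillar $0,b_1,\dots,b_l,a_1,\dots,a_k,\infty$ is $(\epsilon',\delta')$.

By Lemma~\ref{lem product}, $\tau$ is glued from $\tau_\delta$ and $\tau_\epsilon$ on the facet cutting off $\{0,a_1,\dots,a_k\}$. It is glued from $\tau_{\epsilon'}$ and $\tau_{\delta'}$ on the facet cutting off $\{0,b_1,\dots,b_l\}$. Now restrict $\tau$ to the face with a four-pointed piece whose branches hold $0$, all the $a_i$, $\infty$, and all the $b_j$. We get a sheet over an edge of $\Mbar{4}(\RR)$. The ends of this edge lie in the two facets just described, so the values there are $(y(\delta),y(\epsilon))$ and $(y(\epsilon'),y(\delta'))$.
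\end{proof}

\begin{prop}\label{prop dual}
The map $y$ induces a bijection from the dual equivalence classes in $\SYT(\nu/\mu)$ to the arrows $\mu\to\nu$. The type of $y(\delta)$ is the shape of the rectification of $\delta$.
\end{prop}

\begin{proof}
For surjectivity, take an arrow of type $\lambda$; we may assume $|\lambda|\geq2$. Any standard tableau of shape $\lambda$ is a solution on a caterpillar carrying $\square,\dots,\square,\lambda^C$. Glue it to the arrow at the point carrying $\lambda$, and extend the result to a sheet. This sheet is $\tau_\delta$ for some $\delta$, and $y(\delta)$ is the given arrow.

Consider two relations on tableaux of equal shape: being dual equivalent, and having the same image under $y$. Both have the following properties.
\begin{enumerate}
\item[(a)] Any two tableaux of the same straight shape are related.
\item[(b)] Related tableaux remain related when shuffled with the same box of $\rect$.
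\end{enumerate}
For the first relation, these are Haiman's result and the definition. For the second, they follow from Lemmas~\ref{lem arrows} and~\ref{lem shuffle}.

We claim that (a) and (b) determine the relation. Let $\epsilon_1,\epsilon_2\in\SYT(\nu/\mu)$. Fix $\delta\in\SYT(\mu/\emptyset)$, and let $(\delta,\epsilon_i)$ shuffle to $(\epsilon_i',\delta_i')$. The tableau $\delta_i'$ records the outer shapes of $\epsilon_i$ as it slides past the boxes of $\delta$. So if $\epsilon_1$ and $\epsilon_2$ are related, (b) gives $\delta_1'=\delta_2'$. Conversely, suppose that $\delta_1'=\delta_2'$. Then $\epsilon_1'$ and $\epsilon_2'$ have the same straight shape, so they are related by~(a). Shuffling back and using (b), we find that $\epsilon_1$ and $\epsilon_2$ are related. This proves the claim, so the two relations coincide.

Finally, $\epsilon_1'$ is the rectification of $\epsilon_1$. By Lemma~\ref{lem shuffle}, $y(\epsilon_1)$ and $y(\epsilon_1')$ have the same type, and by Lemma~\ref{lem arrows} this type is the shape of $\epsilon_1'$.
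\end{proof}

By Lemma~\ref{lem shuffle}, shuffling is well defined on dual equivalence classes, and $y$ carries it to exchange. Following~\cite{Sp}, a \newword{dual equivalence cylindrical growth diagram} places partitions $\gamma_{ij}$ on $\II$, with $\gamma_{ii}=\emptyset$ and $\gamma_{i(i+r)}=\rect$, and places on each step a dual equivalence class of the corresponding skew shape. The two routes around each unit square must be shuffles of each other. Its shape is defined as for arrow diagrams.

\begin{proof}[Proof of Theorem~\ref{thm general}]
Proposition~\ref{prop dual} identifies chains of arrows from $\emptyset$ to $\rect$, of types $\lambda_{\pi(1)},\dots,\lambda_{\pi(r)}$, with the classes of tableaux in the statement. Together with Lemma~\ref{lem shuffle}, it identifies arrow diagrams with dual equivalence cylindrical growth diagrams. The theorem is now Proposition~\ref{prop diagrams}.
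\end{proof}

\end{document}
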